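\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\def\co{\colon\thinspace}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\HH{\mathrm{H}}
\def\OO{\mathcal{O}}

\begin{document}
\title{Automorphisms of Gieseker-Petri general curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which involutions can act on a Gieseker-Petri general curve. The number of fixed points must be $2$, $4$ or $6$, and the general double cover with that many branch points satisfies the Petri condition, whatever the genus of the base. We also show that an automorphism of order $3$, $5$ or $7$ has at most $6$, $4$ or $3$ fixed points respectively, that these bounds are attained, and that an automorphism of larger prime order has at most two. Finally, we construct Gieseker-Petri general covers of every degree.
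\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

A smooth projective complex curve $C$ is \emph{Gieseker-Petri general} if the multiplication map
\[
\mu\co \HH^0(C,L)\otimes \HH^0(C,K_C-L)\to \HH^0(C,K_C)
\]
has no kernel for any line bundle $L$. By Gieseker's theorem \cite{Gieseker}, such curves form a dense open subset of $M_g$. The curves that are easiest to write down tend to have automorphisms, so one would like to know which automorphisms are compatible with this condition. For $g\geq 4$, this amounts to asking how the Gieseker-Petri general locus meets the singular locus of $M_g$, whose components were described by Cornalba \cite{Cornalba}.

Most of the earlier work concerns involutions. An \'etale double cover of a curve of genus at least $2$ has a vanishing thetanull, and so violates the Petri condition \cite{Welters, Beauville}. By contrast, Bud proved that the general double cover with two branch points satisfies it \cite{Bud1}. Covers with two or four branch points specialize to chains of elliptic curves to which the classical arguments apply; see also \cite{Bud2}. D'Evangelista and Lelli-Chiesa used Nikulin surfaces to prove the weaker property of Brill-Noether generality for general covers with two, four or six branch points \cite{DL}, and Schwarz bounded the Brill-Noether numbers of linear series on general \'etale cyclic covers \cite{Schwarz}. To our knowledge, the Petri condition has remained open for six branch points, and the possible fixed point sets in higher order have not been determined.

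Our first result bounds the number of fixed points independently of the genus.

\begin{theorem}\label{T:fixed}
Let $C$ be a Gieseker-Petri general curve of genus $g\geq 2$, and let $\sigma$ be an automorphism of prime order $p$ with $b$ fixed points. If $p=2$, then $b\in\{2,4,6\}$. If $p$ is odd, then
\[
(b-2)(p-1)\leq 8.
\]
Thus $b\leq 6,6,4,3$ for $p=2,3,5,7$ respectively, and $b\leq 2$ for $p\geq 11$. The first four bounds are attained.
\end{theorem}

For $p=3,5,7$, these are also the numbers of fixed points of a symplectic automorphism of a K3 surface \cite{Nikulin}, although no surface appears in the proof. When $g\geq 5$, we also determine the possible rotation numbers at the fixed points; see Theorem \ref{T:general}.

For involutions, the converse holds in every genus.

\begin{theorem}\label{T:double}
Let $C\to Y$ be a general double cover with $b$ branch points of a general curve of genus $h$, and suppose that $C$ has genus at least $2$. Then $C$ is Gieseker-Petri general if and only if $b\in\{2,4,6\}$.
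\end{theorem}

It follows that for $g\geq 4$ the singular locus of the Gieseker-Petri general part of $M_g$ has dimension exactly $\lfloor 3g/2\rfloor$ (Corollary \ref{C:singular}). We do not prove a converse for odd $p$: we do not know which of the actions permitted by Theorem \ref{T:general} occur in large genus.

The existence statement in Theorem \ref{T:double} is a special case of a result on covers of any degree, which for $h=0$ is Gieseker's theorem.

\begin{theorem}\label{T:covers}
Let $d\geq 2$, $h\geq 0$ and $dh\leq g\leq dh+2d-2$. Then some Gieseker-Petri general curve of genus $g$ is a simply branched cover of degree $d$ of a curve of genus $h$. If $h$ is even, no Gieseker-Petri general curve of genus greater than $dh+2d-2$ has a map of degree $d$ to a curve of genus $h$.
\end{theorem}

We prove Theorem \ref{T:fixed} in Section \ref{S:fixed}. The Petri condition excludes quadrics of rank $3$ through the canonical curve, and Fedorchuk and Jensen \cite[Section 2]{FJ} combine this fact with a count of the dimension of the variety of such quadrics. We need the same two ingredients, with the count carried out in eigenspaces of $\sigma$.

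Sections \ref{S:chains}--\ref{S:covers} prove the remaining theorems by degeneration. We follow the order of vanishing of a tensor along a chain of curves, a method due to Eisenbud and Harris \cite{EH} and adapted to elliptic chains by Welters \cite{Welters}. Pflueger \cite{Pflueger} showed that it works for all chains of twice-marked curves that satisfy his coupled Petri condition. Our degeneration of a cover with six branch points contains a genus two curve attached at two conjugate points, and this component violates that condition. We use residues to show that the offending tensors cannot arise as limits.

\section{Fixed points of automorphisms}\label{S:fixed}

Let $\sigma$ be an automorphism of prime order $p$ of a smooth curve $C$ of genus $g\geq 2$, with $b$ fixed points. Let $f\co C\to Y$ be the quotient map and $h$ the genus of $Y$, so that
\begin{equation}\label{E:RH}
g=ph+\tfrac12(b-2)(p-1).
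\end{equation}
Put $\zeta=e^{2\pi\sqrt{-1}/p}$. For a fixed point $x$, let $a_x\in(\ZZ/p)^*$ be the residue such that $\sigma^{a_x}$ acts on $T_xC$ by $\zeta$. Then $\sum a_x=0$. We call the unordered collection $a=(a_x)$ the \emph{type} of $\sigma$. Replacing $\sigma$ by another generator of $\langle\sigma\rangle$ multiplies the type by a unit, and we consider types up to this scaling.

We say that $C$ has a \emph{relation of low rank} if the kernel of $\Sym^2\HH^0(K_C)\to\HH^0(2K_C)$ contains a non-zero tensor of rank at most $3$. The absence of such relations is all that we need.

\begin{theorem}\label{T:general}
Suppose that $C$ has no relation of low rank.
\begin{enumerate}
\item[(a)] If $p=2$, then $b\in\{2,4,6\}$.
\item[(b)] If $p$ is odd, then $(b-2)(p-1)\leq 8$.
\item[(c)] If $p$ is odd, $g\geq 5$ and $b\geq 3$, then the type is $(1,1,2,2)$ or $(1,1,1,2,2,2)$ with $p=3$, or $(1,2,3,4)$ with $p=5$, or $(1,2,4)$ with $p=7$.
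\end{enumerate}
\end{theorem}

We assume until the end of the proof that $C$ has no relation of low rank, and use this as follows. Let $Z\subset\Sym^2\HH^0(K_C)$ be a closed cone of tensors of rank at most $3$, and suppose that multiplication maps $Z$ into a subspace $U\subset \HH^0(2K_C)$. The fiber of $Z\to U$ over $0$ is the vertex alone, so
\begin{equation}\label{E:count}
\dim Z\leq \dim U.
\end{equation}

Write $[c]\in\{0,\dots,p-1\}$ for the residue of $c$ modulo $p$, and set
\[
n_k=\frac1p\sum_x\,[ka_x],\qquad k\in\ZZ/p.
\]
These are integers, with $n_0=0$ and $n_k+n_{-k}=b$ for $k\neq 0$. Decompose $f_*K_C=\bigoplus N_k$, where $\sigma^*$ acts on the line bundle $N_k$ by $\zeta^{-k}$. A local generator of $N_k$, regarded as a differential on $C$, vanishes at a fixed point $x$ to order $p-1-[ka_x]$. Hence $\deg N_k=2h-2+n_k$, and $N_0=K_Y$. The eigenspaces $V_k=\HH^0(Y,N_k)$ therefore satisfy
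\[
\dim V_0=h,\qquad \dim V_k\geq h-1+n_k.
\]

\begin{lemma}\label{L:one}
We have $n_k\leq 3$ for all $k$. In particular, $b\leq 6$.
\end{lemma}

\begin{proof}
Suppose that $n_k\geq 4$. Then $\dim V_k\geq 3$, and the tensors of rank at most $3$ in $\Sym^2V_k$ form a cone of dimension $3\dim V_k-3\geq 3h-6+3n_k$. They map into $\HH^0(Y,N_k^2)$, which has dimension $3h-3+2n_k$. Now \eqref{E:count} gives $n_k\leq 3$, a contradiction.
\end{proof}

\begin{lemma}\label{L:three}
Suppose that $p$ is odd, $h\geq 1$ and $b>0$.
\begin{enumerate}
\item[(a)] If $i,j,k\in\ZZ/p$ are distinct and non-zero, and $i+j=2k$, then $2[ka_x]>[ia_x]+[ja_x]$ for at least $n_k-1$ fixed points $x$.
\item[(b)] We have $n_{2k}=n_k$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under these hypotheses all $V_k$ are non-zero. Take distinct $i,j,k$ with $i+j=2k$, allowing one of them to be zero. Let $c$ be the number of fixed points with $2[ka_x]>[ia_x]+[ja_x]$. The cone
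\[
Z=\{\alpha\beta+\gamma^2 : \alpha\in V_i,\ \beta\in V_j,\ \gamma\in V_k\}
\]
is the product of a Segre cone and a Veronese cone. It is thus closed, of dimension $\dim V_i+\dim V_j+\dim V_k-1$.

Both $N_i\otimes N_j$ and $N_k^2$ are subsheaves of the same eigensheaf of $f_*(2K_C)$, which is a line bundle. They agree away from the branch points. At a fixed point $x$, their generators vanish to orders $2p-2-[ia_x]-[ja_x]$ and $2p-2-2[ka_x]$, and these orders differ by $0$ or $\pm p$. The sum $N$ of the two subsheaves is therefore a line bundle of degree $4h-4+n_i+n_j+c>2h-2$. Since $Z$ maps into $\HH^0(Y,N)$, we obtain
\[
\dim V_i+\dim V_j+\dim V_k-1\leq 3h-3+n_i+n_j+c.
\]
This gives $c\geq n_k-1$, which is (a).

If $i=0$ and $j=2k\neq 0$, the equality $\dim V_0=h$ improves the bound to $c\geq n_k$. In this case $c=2n_k-n_{2k}$, so $n_{2k}\leq n_k$. Doubling permutes $\ZZ/p$, and (b) follows.
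\end{proof}

The next lemma turns these inequalities into a condition on the type which holds for every $h$. For $p$ odd and $b\geq 3$, define
\[
T=\Bigl\{m\in\ZZ_{>0}^{\,b} : \sum_x m_x=p(b-2),\quad m\equiv -ka \bmod p\ \text{ for some } k\Bigr\}.
\]
We call $k$ the \emph{index} of $m$. It is non-zero, because $\sum m_x<pb$. The elements of index $k$ are exactly the vectors
\begin{equation}\label{E:points}
m_x=p-[ka_x]+p\nu_x,\qquad \nu_x\in\ZZ_{\geq 0},\qquad \sum_x\nu_x=n_k-2.
\end{equation}

\begin{lemma}\label{L:parity}
No two distinct elements of $T$ are congruent modulo $2$.
\end{lemma}

\begin{proof}
Suppose that $m'\neq m''$ are congruent modulo $2$. Since $p$ is odd, their midpoint $m$ also lies in $T$. The indices $i,j,k$ of $m',m'',m$ satisfy $i+j=2k$. Let $\nu',\nu'',\nu$ be the corresponding vectors in \eqref{E:points}.

If $h=0$, then $N_k\simeq\OO_{\PP^1}(n_k-2)$ has a section with divisor $\sum\nu_xf(x)$. This section is a holomorphic differential $\omega$ on $C$ with divisor $\sum(m_x-1)x$. In the same way we obtain $\omega'$ and $\omega''$, which are not proportional. Then $\omega'\omega''$ is a constant multiple of $\omega^2$, and we have a relation of low rank.

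Suppose that $h\geq 1$. If $i=j$, then all three indices agree and $\nu'+\nu''=2\nu$. By Lemma \ref{L:one}, the entries of $\nu$ add up to at most $1$. This forces $\nu'=\nu''$, contrary to $m'\neq m''$. So $i,j,k$ are distinct. The equality $2m=m'+m''$ gives
\[
2p\nu_x\geq 2[ka_x]-[ia_x]-[ja_x].
\]
The right side is therefore positive for at most $\sum\nu_x=n_k-2$ fixed points. This contradicts Lemma \ref{L:three}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
(a) The number $b=2n_1$ is even and at most $6$. Suppose that $b=0$, so that $h\geq 2$. The sums of a tensor of rank at most $2$ in $\Sym^2V_0$ and a square in $\Sym^2V_1$ form a closed cone of dimension $(2h-1)+(h-1)=3h-2$. They map into $\HH^0(Y,2K_Y)$, which has dimension $3h-3$. This contradicts \eqref{E:count}.

\smallskip
(b) We may assume that $3\leq b\leq 6$. By \eqref{E:points}, the set $T$ has $0$, $1$ or $b$ elements of index $k$ according as $n_k=1$, $2$ or $3$. Since $n_k+n_{-k}=b$, each pair $\{k,-k\}$ contributes at least $1,2,6,12$ elements for $b=3,4,5,6$ respectively. On the other hand, all elements of $T$ have the same coordinate sum, so Lemma \ref{L:parity} gives $|T|\leq 2^{b-1}$. Hence $p\leq 7$ if $b\leq 4$, and $p\leq 5$ if $b\geq 5$. It remains to exclude $(p,b)=(7,4)$, $(5,5)$ and $(5,6)$.

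Suppose that $(p,b)=(7,4)$. Two of the $a_x$ are equal or opposite, and up to scaling this leaves four types. For each of them we exhibit two elements of $T$ that contradict Lemma \ref{L:parity}:
\[
\begin{array}{c|cc}
\text{type} & m' & m''\\ \hline
(1,6,1,6) & (1,6,1,6) & (3,4,3,4)\\
(1,6,2,5) & (1,6,2,5) & (3,4,6,1)\\
(1,1,1,4) & (1,1,1,11) & (3,3,3,5)\\
(1,1,2,3) & (1,1,2,10) & (3,3,6,2)
\end{array}
\]

Suppose that $p=5$ and $b\in\{5,6\}$. The vectors $u=([a_x])$ and $u'=([2a_x])$ have coordinate sums $5n_1$ and $5n_2$. They differ in parity exactly at the places where $a_x=\pm1$. If $e$ is the number of such places, then $e\equiv n_1+n_2 \bmod 2$. Replacing $a$ by $2a$ changes $e$ to $b-e$, while replacing $a$ by $-a$ preserves $e$.

If $b=6$, then $n_1=n_2=3$ and $e$ is even, so we may take $e\in\{0,2\}$. If $b=5$, we may take $e\leq 2$ and $n_1=2$. In both cases $n_1=b-3$. Moreover, $n_2=b-3$ if $e$ is even, and $n_2=b-2$ if $e=1$. We thus obtain two distinct elements of $T$ by adding $5$ to one entry of $u$ and, if $e$ is even, to one entry of $u'$. Since $e\leq 2$, the entries can be chosen so that the two elements are congruent modulo $2$. This contradicts Lemma \ref{L:parity}.

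\smallskip
(c) By (b) and \eqref{E:RH}, we have $g\leq ph+4$. Hence $h\geq 1$, and $n_{2k}=n_k$ for all $k$ by Lemma \ref{L:three}(b).

For $p=3$, the equality $n_1=n_2$ says that $1$ and $2$ occur equally often in $a$.

For $p=5$, let $r_c$ be the number of times $c$ occurs in $a$. The equalities $n_1=n_4$ and $n_2=n_3$ read
\[
3(r_1-r_4)+(r_2-r_3)=0,\qquad (r_1-r_4)-3(r_2-r_3)=0.
\]
So $r_1=r_4$ and $r_2=r_3$, and the type is $(1,2,3,4)$ or $(1,4,1,4)$. In the second case $T$ contains $(1,4,1,4)$ and $(3,2,3,2)$, contrary to Lemma \ref{L:parity}.

For $p=7$, we have $b=3$, and the type is $(1,2,4)$ or $(1,1,5)$. In the second case $n_2=1$ and $n_4=2$, which is impossible.
\end{proof}

\begin{lemma}[{\cite[Lemma 2.2]{FJ}}]\label{L:petri}
A Gieseker-Petri general curve has no relation of low rank.
\end{lemma}

\begin{proof}
We recall the argument. A non-zero tensor of rank at most $2$ is a product of two non-zero differentials, so it is not a relation. A relation of rank $3$ can be written as $\omega_1\omega_2=\omega_3^2$ with independent $\omega_i$. Let $A$ be the divisor of poles of $\varphi=\omega_3/\omega_1=\omega_2/\omega_3$. Then $\omega_1$ and $\omega_3$ vanish on $A$, and $1\otimes\omega_3-\varphi\otimes\omega_1$ lies in the kernel of $\mu$ for $L=\OO_C(A)$.
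\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fixed}]
The bounds follow from Theorem \ref{T:general} and Lemma \ref{L:petri}. For sharpness, recall that curves of genus $2$, smooth plane quartics, and canonical curves of genus $4$ on a smooth quadric are all Gieseker-Petri general. The involution of a genus $2$ curve has six fixed points. So does the automorphism $y\mapsto e^{2\pi\sqrt{-1}/3}y$ of the curve $F(x)y^3=G(x)$ in $\PP^1\times\PP^1$, where $F$ and $G$ are general cubics. Bring's curve $\sum x_i=\sum x_i^2=\sum x_i^3=0$ in $\PP^4$ has an automorphism of order $5$ with four fixed points. Klein's quartic has one of order $7$ with three.
\end{proof}

Every finite group acts faithfully on some curve of genus at least $2$. This is no longer true under the Petri condition.

\begin{corollary}
Let $C$ be a Gieseker-Petri general curve of genus $g\geq 2$. Every non-trivial automorphism of $C$ has at most six fixed points, and every $2$-subgroup of $\operatorname{Aut}(C)$ has a cyclic subgroup of index at most $4$. In particular, $(\ZZ/2)^4$ does not act faithfully on $C$.
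\end{corollary}

\begin{proof}
For the first claim, pass to a power of prime order. For the second, note that a non-trivial $2$-group permutes the $2$, $4$ or $6$ fixed points of a central involution. It therefore has an orbit of size at most $4$, and the stabilizer of a point is cyclic.
\end{proof}

\section{Degenerations to chains of curves}\label{S:chains}

Let $X$ be a smooth projective curve with distinct marked points $P$ and $Q$, and let $M$ be a line bundle on $X$. Consider finite-dimensional spaces $V$ and $W$ of rational sections of $M$ and $K_X-M$, regular away from $P$ and $Q$. For $s\in V$ and $t\in W$, the product $st$ is a meromorphic differential. We call $(V,W)$ a \emph{residue-free pair} if all of these differentials have zero residue at $P$ and at $Q$.

For $z\in\{P,Q\}$ and a non-zero $\rho\in V\otimes W$, let $\ord_z\rho$ be the largest $c$ such that $\rho$ is a sum of tensors $s\otimes t$ with $\ord_z(st)\geq c$. Any two flags admit a common adapted basis. So we can choose a basis $\{s_j\}$ of $V$ whose elements have distinct orders at $P$ and distinct orders at $Q$, and a basis $\{t_k\}$ of $W$ with the same property. We call such bases \emph{adapted}. In adapted bases,
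\begin{equation}\label{E:order}
\ord_z\Bigl(\sum c_{jk}\,s_j\otimes t_k\Bigr)=\min\{\ord_z(s_jt_k) : c_{jk}\neq 0\}.
\end{equation}
In particular, for a residue-free pair, $\ord_z\rho$ is never equal to $-1$.

\begin{definition}\label{D:link}
We call $(X,P,Q)$ a \emph{Petri link} if for every $M$ and every residue-free pair $(V,W)$, no non-zero $\rho\in V\otimes W$ in the kernel of multiplication satisfies both $\ord_P\rho\geq 0$ and $\ord_Q\rho\geq 0$.
\end{definition}

Without the restriction on residues, this is a form of the coupled Petri condition of \cite{Pflueger}. By \eqref{E:order}, to verify Definition \ref{D:link} it suffices to show that those products $s_jt_k$ of adapted basis elements that are holomorphic are linearly independent.

\begin{example}\label{E:links}
A twice-marked rational curve is a Petri link, since it has no holomorphic differentials. So is a curve of genus one on which $P-Q$ is not torsion. Indeed, if $s_jt_k$ is holomorphic, then it has no zeros, and the divisors of $s_j$ and $t_k$ are supported at $P$ and $Q$. A divisor class contains at most one such divisor, so at most one product is holomorphic.
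\end{example}

A \emph{chain} of twice-marked curves $(X_i,P_i,Q_i)$, $1\leq i\leq n$, is the nodal curve obtained by gluing $Q_i$ to $P_{i+1}$ for all $i<n$.

\begin{prop}\label{P:chain}
Let $\pi\co\mathcal{C}\to B$ be a flat projective family of curves over a smooth curve, with smooth general fiber. If the fiber over $0\in B$ is a chain of Petri links, then the general fiber is Gieseker-Petri general.
\end{prop}

\begin{proof}
Suppose not. After a finite base change, the generic fiber carries a line bundle $L$ and a non-zero tensor
\[
\rho\in\ker\mu\subset V\otimes W,\qquad V=\HH^0(L),\quad W=\HH^0(K-L).
\]
We shrink $B$ so that all other fibers are smooth and pass to the minimal resolution of $\mathcal{C}$. This inserts rational curves into the chain, which is still a chain of Petri links $(X_i,P_i,Q_i)$, $1\leq i\leq n$. Let $\tau$ be a uniformizer at $0$. Extend $L$ to a line bundle $\mathcal{L}$ on $\mathcal{C}$, and extend $K-L$ to $\omega_\pi\otimes\mathcal{L}^{-1}$.

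Write $v_i$ for the order of vanishing along $X_i$. The sections with $v_i\geq 0$ form $\OO_{B,0}$-lattices in $V$ and $W$, namely the $X_i$-aspects of \cite{EH}. Their reductions modulo $\tau$ are spaces $\overline V_i$ and $\overline W_i$ of rational sections of $M_i=\mathcal{L}|_{X_i}$ and $K_{X_i}-M_i$, regular away from the nodes. The tensor product of the two lattices defines an order $v_i(\rho)$. Reducing $\tau^{-v_i(\rho)}\rho$ gives a non-zero tensor $\rho_i\in\overline V_i\otimes\overline W_i$ in the kernel of multiplication.

\smallskip
\emph{The pair $(\overline V_i,\overline W_i)$ is residue-free.} Let $s\in V$ and $t\in W$ have $v_i\geq 0$. Then $st$ is a relative differential which is holomorphic on nearby smooth fibers and along $X_i$ away from the nodes. A small circle around $P_i$ or $Q_i$ in $X_i$ deforms to a loop in the nearby fibers. This loop is null-homologous, because every node of a chain is separating. The integral of $st$ over it vanishes, and passing to the limit shows that the residue is zero.

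\smallskip
\emph{At each node we have}
\begin{equation}\label{E:node}
\ord_{Q_i}\rho_i+\ord_{P_{i+1}}\rho_{i+1}\geq -2.
\end{equation}
To see this, choose bases $\{s_j\}$ of $V$ and $\{t_k\}$ of $W$ that diagonalize the lattices of $X_i$ and $X_{i+1}$ simultaneously. If $\rho=\sum c_{jk}\,s_j\otimes t_k$, then
\[
v_l(\rho)=\min_{j,k} v_l(c_{jk}s_jt_k),\qquad l=i,\ i+1.
\]
The tensor $\rho_i$ is the sum of the reductions of those terms that attain the minimum for $l=i$. Take local coordinates at the node with $xy=\tau$ and $X_i=\{y=0\}$. For such a term,
\[
c_{jk}s_jt_k=u(x,y)\,x^\alpha y^\beta\,\frac{dx}{x},
\]
with $u$ holomorphic, $\beta=v_i(\rho)$ and $\alpha\geq v_{i+1}(\rho)$. Dividing by $\tau^\beta$ and restricting to $X_i$ gives $u(x,0)x^{\alpha-\beta-1}dx$. Hence
\[
\ord_{Q_i}\rho_i\geq v_{i+1}(\rho)-v_i(\rho)-1.
\]
Adding the symmetric inequality for $\rho_{i+1}$ yields \eqref{E:node}.

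\smallskip
Since $P_1$ is a smooth point of the chain, $\ord_{P_1}\rho_1\geq 0$. Suppose that $\ord_{P_i}\rho_i\geq 0$. As $X_i$ is a Petri link, $\ord_{Q_i}\rho_i<0$. The value $-1$ does not occur, so $\ord_{Q_i}\rho_i\leq -2$. If $i<n$, then \eqref{E:node} gives $\ord_{P_{i+1}}\rho_{i+1}\geq 0$. By induction, $\ord_{Q_n}\rho_n<0$. This is absurd, because $Q_n$ is a smooth point of the chain.
\end{proof}

\section{A link of genus two}\label{S:genus-two}

Let $X$ be a smooth curve of genus two with hyperelliptic involution $\iota$. Let $P$ be a point that is not a Weierstrass point, and set $Q=\iota P$. Let $\omega_0$ be a differential with divisor $P+Q$, and let $\omega$ be a holomorphic differential independent of $\omega_0$. The tensor
\[
1\otimes\omega-(\omega/\omega_0)\otimes\omega_0
\]
lies in the kernel of multiplication and has order $0$ at both marked points. So $(X,P,Q)$ never satisfies the coupled Petri condition. However, the cross term $(\omega/\omega_0)\cdot\omega$ has a simple pole at $P$, and hence this tensor does not come from a residue-free pair. In this section we show that for very general $P$ there is no other obstruction.

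If $c(P-Q)\not\sim 0$, then the class $K_X+c(P-Q)$ contains a unique effective divisor, which we denote by $D_c$. For example, $D_1=2P$ and $D_{-1}=2Q$.

\begin{lemma}\label{L:divisors}
For all but countably many $P\in X$, the class $P-Q$ is not torsion, the divisors $D_c$ with $c\neq 0$ are pairwise disjoint, and $D_c$ is reduced for $|c|\geq 2$.
\end{lemma}

\begin{proof}
These are countably many Zariski open conditions on $P$. It suffices to show that each of them holds when $P$ is sufficiently close to a Weierstrass point $w$.

Integrating a suitable basis of $\HH^0(K_X)$ from $w$, we may write the Abel-Jacobi map near $w$ as
\[
z\mapsto \bigl(z,\ z^3\phi(z^2)\bigr),\qquad \phi(0)=1,
\]
where $z$ is a local coordinate with $\iota^*z=-z$. Put $\epsilon=z(P)\neq 0$, and let $|c|\geq 2$. By Abel's theorem, the sum of two points with coordinates $z_1$ and $z_2$ lies in the class $K_X+c(P-Q)$ if
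\[
z_1+z_2=2c\epsilon,\qquad z_1^3\phi(z_1^2)+z_2^3\phi(z_2^2)=2c\epsilon^3\phi(\epsilon^2).
\]
Substituting $z_1=\epsilon(c+u)$ and $z_2=\epsilon(c-u)$ solves the first equation. After division by $2c\epsilon^3$, the second becomes
\[
3u^2+c^2-1+O(\epsilon^2)=0.
\]
At $\epsilon=0$ this has two simple roots, which are non-zero and purely imaginary. By the implicit function theorem, they persist for small $\epsilon$.

The resulting divisor is not canonical, because $z_1+z_2\neq 0$. So $c(P-Q)\not\sim 0$, and the divisor is $D_c$. It is reduced, and at both of its points the real part of $z/\epsilon$ tends to $c$ as $\epsilon\to 0$. The last statement also holds for $c=\pm1$. Therefore, for fixed $c\neq c'$, the divisors $D_c$ and $D_{c'}$ are disjoint when $\epsilon$ is small.
\end{proof}

\begin{prop}\label{P:genus-two}
If $P$ is as in Lemma \ref{L:divisors}, then $(X,P,\iota P)$ is a Petri link.
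\end{prop}

\begin{proof}
Let $(V,W)$ be a residue-free pair for a line bundle $M$, and fix adapted bases. Call a pair $(s,t)$ of basis elements \emph{holomorphic} if $st$ is holomorphic. We must show that the products of the holomorphic pairs are linearly independent.

Write $Z(s)$ for the divisor of zeros of $s$ away from $P$ and $Q$. The divisor of a holomorphic differential is either $P+Q$ or $x+\iota x$ with $x\neq P,Q$. For a holomorphic pair, $(Z(s),Z(t))$ is therefore one of
\begin{equation}\label{E:shapes}
(0,\ 0),\qquad (x+\iota x,\ 0),\qquad (0,\ x+\iota x),\qquad (x,\ \iota x).
\end{equation}
Since $x+\iota x\sim P+Q$, the first three can occur only if $M$ is an integral combination of $P$ and $Q$.

\smallskip
\emph{Case 1: $M$ is an integral combination of $P$ and $Q$.} Twisting $M$ by such a combination does not change the products $st$, so we may take $M=\OO_X$.

The last possibility in \eqref{E:shapes} does not occur. It would give $x\sim P+c(P-Q)$ for some $c$, with $c\neq 0$ because $x\neq P$. Then $D_c=x+Q$ would meet $D_{-1}=2Q$ without being equal to it, contrary to Lemma \ref{L:divisors}.

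Since $P-Q$ is not torsion, the first three possibilities in \eqref{E:shapes} determine $(\ord_Ps,\ord_Pt)$ to be
\[
(0,1),\qquad (-1,1),\qquad (0,0)
\]
respectively. Each occurs at most once, because the elements of an adapted basis have distinct orders at $P$. The second and third cannot both occur: otherwise $V$ would contain a section of order $-1$ at $P$ and $W$ a section of order $0$, and their product would have a non-zero residue. So there are at most two holomorphic pairs. If there are two, one product vanishes at $P$ and the other does not.

\smallskip
\emph{Case 2: $M$ is not such a combination.} Every holomorphic pair has $(Z(s),Z(t))=(x,\iota x)$ for some $x\neq P,Q$, and its product has divisor $x+\iota x$. Since $P-Q$ is not torsion, the point $x$ determines the divisors of $s$ and $t$, and hence the pair.

Suppose that two holomorphic pairs correspond to points $x\neq x'$. Then $x-x'\sim c(P-Q)$ for some $c\neq 0$, so that
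\[
D_c=x+\iota x'.
\]
A third pair, with point $x''$, would give a different divisor $D_{c'}=x+\iota x''$ that also contains $x$. This is impossible, so there are at most two pairs. If their products were proportional, we would have $x'=\iota x$ and $D_c=2x$. By Lemma \ref{L:divisors}, this forces $c=\pm1$ and $x\in\{P,Q\}$, a contradiction.
\end{proof}

\section{Covers satisfying the Petri condition}\label{S:covers}

By Example \ref{E:links} and Proposition \ref{P:genus-two}, a double cover of $\PP^1$ of genus $0$, $1$ or $2$, marked at the two points of a very general fiber, is a Petri link. We use these covers to join the sheets of a disconnected cover into a single chain.

\begin{proof}[Proof of Theorem \ref{T:covers}]
Write $g=dh+\gamma_1+\dots+\gamma_{d-1}$ with $\gamma_j\in\{0,1,2\}$. Let $E$ be a chain of $h$ Petri links of genus one, or a twice-marked rational curve if $h=0$. Let $z_0$ and $z_1$ be the marked points at its two ends. Attach a smooth rational curve $R_0$ at $z_0$ and another, $R_1$, at $z_1$. This gives a nodal curve $Y_0=R_0\cup E\cup R_1$ of genus $h$.

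We define a cover $f_0\co C_0\to Y_0$ whose source is a chain
\[
C_0=B_0\cup E_1\cup B_1\cup E_2\cup\dots\cup B_{d-1}\cup E_d\cup B_d.
\]
Each $E_j$ is a copy of $E$ and maps isomorphically onto it. The curve $B_j$ maps to $R_0$ if $j$ is even and to $R_1$ if $j$ is odd, and it meets its neighbors over $z_0$ or $z_1$ accordingly. The curves $B_0$ and $B_d$ map isomorphically. For $0<j<d$, the curve $B_j$ is a double cover of genus $\gamma_j$, unramified over the node, which is a Petri link when marked at its two points over the node. Composing these double covers with general automorphisms of $(R_0,z_0)$ and $(R_1,z_1)$, we make all their branch points distinct.

Then $C_0$ is a chain of Petri links of arithmetic genus $g$. The map $f_0$ has degree $d$, is \'etale over the nodes of $Y_0$, and is simply branched elsewhere. Such a cover extends over any smoothing of $Y_0$ together with its branch points, after an \'etale base change; this is the case of unramified nodes in the deformation theory of admissible covers \cite[Section 4]{HM}, \cite{ACV}. The general fiber of the resulting family is a simply branched cover $C\to Y$ of degree $d$, with $C$ and $Y$ smooth of genera $g$ and $h$. By Proposition \ref{P:chain}, the curve $C$ is Gieseker-Petri general.

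For the last assertion, let $h$ be even and let $C\to Y$ be any cover of degree $d$ of a curve of genus $h$. The curve $Y$ has a pencil of degree $h/2+1$, so $C$ has a line bundle $L$ of degree $d(h/2+1)$ with $h^0(L)\geq 2$. If $\mu$ is injective for $L$, then
\[
g\geq 2h^1(L)\geq 2(g+1-\deg L).
\]
This says that $g\leq dh+2d-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:double}]
The condition $b\in\{2,4,6\}$ is necessary by Theorem \ref{T:fixed}. Conversely, these three values correspond to $g=2h$, $2h+1$ and $2h+2$. Theorem \ref{T:covers} with $d=2$ provides a Gieseker-Petri general double cover in each case. Double covers with given $h$ and $b$ form an irreducible family \cite{Cornalba}, and the Petri condition is open.
\end{proof}

For $g\geq 4$, the singular points of $M_g$ are the curves with non-trivial automorphisms, and they form a locus of dimension $2g-1$ \cite{Cornalba}. We can now compute the corresponding dimension under the Petri condition.

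\begin{corollary}\label{C:singular}
For $g\geq 4$, the Gieseker-Petri general curves with a non-trivial automorphism form a locus of dimension exactly $\lfloor 3g/2\rfloor$ in $M_g$.
\end{corollary}

\begin{proof}
Curves with an automorphism of prime order $p$, quotient genus $h$ and $b$ fixed points depend on $3h-3+b$ moduli. For odd $p$, formula \eqref{E:RH} gives
\[
g-1-(3h-3+b)=(p-3)\bigl(h-1+\tfrac b2\bigr)\geq 0,
\]
so these families have dimension at most $g-1$. For $p=2$, we have
\[
3h-3+b=\tfrac32(g-1)+\tfrac b4,\qquad b\equiv 2g+2 \bmod 4.
\]
By Theorems \ref{T:fixed} and \ref{T:double}, the largest value of $b$ that occurs on a Gieseker-Petri general curve is $6$ for even $g$ and $4$ for odd $g$. In both cases the dimension is $\lfloor 3g/2\rfloor$.
\end{proof}

\end{document}
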